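# Dual Upper Bounds on the Capacity of Finite-State Channels: Tightness and the Size of Q-Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huleihel, Sabag, Permuter, Kashyap and Shamai bounded the capacity of unifilar finite-state channels (FSCs) using test distributions on $Q$-graphs and a dynamic program (DP) with a continuous state space. We extend the method to every FSC, using DPs with finitely many states, and determine its worst-case accuracy. The infimum of the bounds always equals Gallager's upper capacity. For indecomposable channels, $N$ nodes bring the bound within $O(1/\log N)$ of capacity, with a constant that depends only on the alphabets and the mixing time. The exponent of $\log N$ is optimal: for every $\delta>0$, unifilar channels with fixed alphabets and mixing time one can force a gap of $(\log N)^{-1-\delta}$ on all $N$-node graphs. If indecomposability is not required, one channel does so for all large $N$. For Markov test distributions of order $k$, the worst-case gap is $\Theta(1/k)$, even among channels for which a graph with $O(\sqrt k)$ nodes is exactly tight.

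**Index Terms.** Dual bound, dynamic programming, finite-state channels, memory lower bounds, $Q$-graphs.

## I. Introduction

The capacity of a finite-state channel (FSC) is a limit of optimization problems of growing size [2]. The dual method [3] bounds it from above by comparing the channel output with a chosen test distribution. Markov test distributions were used for this purpose in [4], [5], and they continue to produce new bounds [6], [7].

Huleihel, Sabag, Permuter, Kashyap and Shamai [1] allowed the test distribution to be generated by a finite automaton, called a $Q$-graph. Their main theorem expresses the resulting bound as a dynamic program (DP) over a probability simplex. It assumes that the channel is unifilar and that the channel and graph are jointly indecomposable. A version for input-driven channels is also stated there (see Remark 1). Their work leaves open how close the best graph comes to capacity and how large that graph must be.

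Later work added feedback. Dual bounds on the feedback capacity of general FSCs appear in [8]. Delayed feedback gives finite DPs for unifilar channels in [9], where the trapdoor bound of [1] is lowered to $0.5765$. Delayed state information had earlier been used for channels whose state ignores the input [10]. On the achievability side, Markov inputs of growing order approach the capacity of intersymbol-interference channels [11]. We know of no earlier result giving the worst-case order of the gap of the bounds in [1].

We first remove all assumptions on the channel and show that the bounds are asymptotically tight. For an indecomposable channel, a gap $\epsilon$ is reached with $2^{O(1/\epsilon)}$ nodes. This part builds on Gallager's block bounds [2] and on the delay device of [9], [10].

Our main result is the converse. For every $\delta>0$, there are fixed alphabets on which $2^{\epsilon^{-1+\delta}}$ nodes can be necessary. The channels that show this reward the transmitter for omitting one hidden word from a long stretch of the output. The reward adds almost nothing to capacity. A small graph, however, cannot tell which word is missing, so nearly the whole reward enters its bound.

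Three ingredients of the converse have precedents. Channels whose noise is controlled by a probabilistic automaton are used in [12]. Comparing words through squared differences of their expansions is a classical device for such automata [13]. Our memory bound follows the comparison with a null distribution in [14], and missing-item problems for streams are studied in [15].

Section II fixes the model, and Section III summarizes the results. Section IV gives the DP and its convergence. Section V constructs the channels that require large graphs, and Section VI concludes. The appendices contain the proofs.

## II. Notation and Channel Model

### A. Notation

We write $\log$ for the binary logarithm, $H_2$ for binary entropy, and $[B]=\{1,\dots,B\}$. Total variation distance, which is half the $\ell_1$ distance, is denoted by $\mathrm{TV}$. In formulas involving a blocklength $n$, a term $O(1)$ is bounded uniformly in $n$, in the inputs and in the initial state.

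### B. FSCs

An FSC is a kernel $P(s^+,y|x,s)$ on finite alphabets $\mathcal X,\mathcal Y,\mathcal S$, with $|\mathcal Y|\ge2$. There is no feedback. The law of $Y^n$ given $X^n=x^n$ and $S_0=s$ is denoted by $P_{x^n,s}$. The channel is *unifilar* if $s^+$ is a function of $(s,x,y)$. Put

$$\overline{\mathsf C}_n=\frac1n\max_{P_{X^n}}\max_s I(X^n;Y^n|S_0=s),\qquad \underline{\mathsf C}_n=\frac1n\max_{P_{X^n}}\min_s I(X^n;Y^n|S_0=s).$$

By [2, Th. 4.6.1], these sequences converge to the *upper* and *lower capacities* $\overline{\mathsf C}$ and $\underline{\mathsf C}$, and

$$\underline{\mathsf C}_n\le\underline{\mathsf C}+\frac{\log|\mathcal S|}{n}.\tag{1}$$

When the two limits agree, their value is the capacity $\mathsf C$.

The channel is *indecomposable* if $\max_{x^n,s,s'}\mathrm{TV}(P_{S_n|x^n,s},P_{S_n|x^n,s'})\to0$. In that case the two limits agree [2, Th. 4.6.4]. The *mixing time* $\tau$ is the least $n\ge1$ for which this maximum is at most $1/2$.

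## III. Main Results via the Dual Bound

### A. Graph-based bounds

A $Q$-graph is a strongly connected graph on a finite set $\mathcal Q$, with edges $q\to\phi(q,y)$ for $y\in\mathcal Y$. A test distribution on it is a strictly positive kernel $R(y|q)$. Starting from $q_0=q$ and setting $q_t=\phi(q_{t-1},y_t)$, it defines

$$R_q(y^n)=\prod_{t=1}^nR(y_t|q_{t-1}).$$

It is *Markov of order $k$* if the node records the last $k$ outputs. Define

$$\Delta_n(x^n,s,q)=D(P_{x^n,s}\|R_q),\qquad \overline\Delta_n=\max_{x^n,s,q}\Delta_n(x^n,s,q),\qquad \mathsf D(R)=\lim_{n\to\infty}\frac{\overline\Delta_n}{n}.$$

Theorem 1 shows that the limit exists. Since $I(X^n;Y^n|S_0=s)\le\mathbb E\Delta_n(X^n,s,q)$, we have $\overline{\mathsf C}\le\mathsf D(R)$. Under the assumptions of [1, Th. 3], $\mathsf D(R)$ is the bound of that theorem. The quantity we study is the gap

$$\Gamma_N=\inf\{\mathsf D(R):|\mathcal Q|\le N\}-\overline{\mathsf C},$$

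where the infimum is over both the graph and the kernel.

### B. Summary of results

- For every FSC and every $R$, the bound $\mathsf D(R)$ is the limit, and the infimum, of the values of finite DPs (Theorem 1).
- For every FSC, $\Gamma_N\to0$. For indecomposable FSCs, $\Gamma_N=O(1/\log N)$, uniformly for given alphabets and mixing time (Theorem 2).
- No such uniform estimate holds with $(\log N)^{-1-\delta}$ in place of $1/\log N$ (Theorem 3).
- For every $\delta>0$, a single unifilar FSC has $\Gamma_N\ge(\log N)^{-1-\delta}$ for all large $N$ (Theorem 4).
- The worst-case gap of order-$k$ Markov test distributions is $\Theta(1/k)$ (Theorems 2 and 5).

## IV. Upper Bounds via Finite DPs

### A. A DP formulation for arbitrary FSCs

Let $g_n=\Delta_n-\Delta_{n-1}$, with $\Delta_0=0$. By the chain rule,

$$g_n(x^n,s,q)=\mathbb E\,D\big(P_{Y_n|Y^{n-1}}\,\big\|\,R(\cdot|Q_{n-1})\big),$$

where the channel and graph start from $(s,q)$ and the input is $x^n$. For a delay $d\ge1$, consider the following DP.

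| DP component | Definition |
|---|---|
| State | $z=(s,q,x_1^{d-1})$ |
| Action | $x_d\in\mathcal X$ |
| Reward | $g_d(x^d,s,q)$ |
| Next state | $Z^+=(S_1,\phi(q,Y_1),x_2^d)$, with $(S_1,Y_1)\sim P(\cdot,\cdot\mid x_1,s)$ |

Let $\rho_d(R)$ be the least $\rho$ for which some function $h$ satisfies the Bellman inequality

$$g_d(x^d,s,q)+\mathbb E\,h(Z^+)-h(z)\le\rho\qquad\text{for all }z,x_d.\tag{2}$$

This is a finite linear program. Its value is the optimal average reward from the best initial DP state, but we use only (2).

**Theorem 1.** *For every FSC, every test distribution $R$ and every $d\ge1$, the limit $\mathsf D(R)$ exists and*

$$\overline{\mathsf C}\le\mathsf D(R)\le\rho_d(R)\le\overline\Delta_d/d .$$

*In particular, $\rho_d(R)\to\mathsf D(R)$ as $d\to\infty$.*

The proof is in Appendix A.

**Remark 1.** The reward must condition on past outputs. The input-driven bound of [1, Th. 5] instead averages the state given the inputs alone, and it can fail when the state is random. Let $Y_t=X_t\oplus S_{t-1}$, where $S_t$ is a binary Markov chain, independent of the input, with flip probability $p\in(0,1/2)$. The capacity is $1-H_2(p)>0$. The law of the state given the inputs tends to the uniform law, so the expression in [1, Th. 5] is zero for the uniform one-node test distribution. Theorem 1 supplies a valid bound for such channels. The examples in [1] are unifilar and are unaffected.

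### B. Convergence to capacity

**Theorem 2.** *For every FSC and every $d\ge1$, there is a Markov test distribution $R_d$ of order $d-1$ such that*

$$\overline{\mathsf C}\le\mathsf D(R_d)\le\rho_d(R_d)\le\overline{\mathsf C}_d+\frac{\log(|\mathcal S|+1)}{d}.\tag{3}$$

*Hence $\Gamma_N\to0$. If the channel is indecomposable and $\kappa=2+2\tau\log|\mathcal Y|+2\log(|\mathcal S|+1)$, then*

$$\rho_d(R_d)-\mathsf C\le\frac\kappa d,\qquad \Gamma_N\le\frac{\kappa\log|\mathcal Y|}{\log N}\quad(N\ge2).\tag{4}$$

The proof, which gives both $R_d$ and $h$ explicitly, is in Appendix B.

## V. Examples Requiring Large Graphs

### A. Channels with failures

All our examples have the following form. The input $X_t=(V_t,A_t,U_t)$ consists of a *visible* symbol, a *hidden* symbol and a data bit. A kernel $K(s^+,f|s,v,a)$ specifies the next state and a failure indicator $f\in\{0,1\}$.

At each time the channel draws a fresh table $\Omega_t$, containing one independent sample of $K(\cdot,\cdot|s,v,a)$ for each triple $(s,v,a)$. It then sets

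$$(S_t,F_t)=\Omega_t(S_{t-1},V_t,A_t),\qquad Y_t=(V_t,\Omega_t,U_t').$$

Here $U_t'=U_t$ if $F_t=0$, and $U_t'$ is a fresh fair bit if $F_t=1$. There are finitely many tables. Since the table is part of the output, the channel is a unifilar FSC.

Fix the initial state, and let $c(v^n,a^n)$ be the expected number of failures. An input has *fair data* if the $U_t$ are i.i.d. uniform and independent of $(V,A)$.

**Lemma 1.** *For a channel with failures,*

$$\max_{P_{X^n}}I(X^n;Y^n)=n+\log\sum_{v^n}2^{-\min_{a^n}c(v^n,a^n)}.\tag{5}$$

*With fair data, the pairs $(\Omega_t,U_t')$ are i.i.d. and independent of $(V,A)$, and $I(X^n;Y^n)=n+H(V^n)-\mathbb Ec$. Moreover, with fair data, for any $R$, any initial node and any $m$ dividing $n$,*

$$\max_{x^n}\Delta_n\ge n-\mathbb Ec+\sum_{i=0}^{n/m-1}H\big(V_{im+1}^{im+m}\,\big|\,Q_{im}\big).\tag{6}$$

The proof is in Appendix C. Because (6) holds for each initial pair $(s,q)$, the lower bounds below do not rely on the maximization over that pair in $\mathsf D(R)$.

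### B. The missing-word channel

Fix an integer $B\ge2$ and $\theta\in(0,1]$, and put $r=1/(32B)$. The visible alphabet is $[B]$. A hidden symbol consists of a letter of $[B]$ and a bit that may *mark* the current time.

A *block* consists of the times after one marked time, up to and including the next. A block of length $\ell$ carries a visible word $v$ and a hidden word $w$, both in $[B]^\ell$. It is a *match* if $v=w$. Define

$$f_0(w)=1,\qquad f_b(w)=\sum_{j=1}^{\ell}2^{-j}\mathbf 1\{w_j=b\}\quad(b\in[B]),\qquad \Phi(w)=2^{-\ell}\big(f_0(w),\dots,f_B(w)\big).$$

If $w$ has length $\ell$ and $w'\ne w$ has any length, then

$$\|\Phi(w)-\Phi(w')\|_2^2\ge16^{-\ell}.\tag{7}$$

Indeed, for different lengths the zeroth coordinates differ by at least $2^{-\ell-1}\ge4^{-\ell}$. For equal lengths, some $f_b$ differs by at least $2^{-\ell}$.

A *test* is a randomized finite automaton that reads one or two consecutive blocks and returns a score in $\{-1,0,1\}$ on the last symbol. We use the following $4B+6$ tests.

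| Number of tests | Blocks read | Mean score |
|---|---|---|
| One | One | $\mathbf 1\{v=w\}$ |
| One | One | $-\theta(2r)^\ell$ |
| Two for each $b=0,\dots,B$ | One | $2^{-\ell}f_b(w)^2$ |
| Two for each $b=0,\dots,B$ | Two, with hidden words $w,w'$ | $-f_b(w)f_b(w')$ |

Each test needs only a few bits of memory, independently of $\theta$. A factor $\alpha^\ell$ is the probability that $\ell$ coins of bias $\alpha$ all succeed. For $b\ge1$, the factor $f_b(w)$ is the probability that a reader who stops at each letter with probability $1/2$ stops inside $w$ at a letter $b$. Products are obtained by running independent experiments.

The state of the channel $\mathcal K_\theta$ records the test in progress, if any, and its memory. At each time a fair coin is tossed.

- On heads, the test in progress reads the current input.
- On tails, that test is discarded. If the current time is marked, a uniformly chosen test is installed, to begin reading at the next time.

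A failure then occurs with probability $(1+\sigma)/4$, where $\sigma$ is the score returned at this time, or zero if none is returned. Tails erases the old state, so $\mathcal K_\theta$ is indecomposable with $\tau=1$. Its alphabets depend only on $B$.

**Theorem 3.** *For every $\delta>0$ there is a $B$ with the following property. For every sufficiently large $N$, some channel $\mathcal K_\theta$ satisfies*

$$\Gamma_N\ge(\log N)^{-1-\delta}.$$

The proof is in Appendix D. The constant $\kappa$ is the same for all these channels, so the exponent of $\log N$ in (4) cannot be improved.

### C. One channel for all graph sizes

Let $\beta=r/2$. The channel $\mathcal K^*_\theta$ is obtained by adding a *damage bit* and two binary flags to the state of $\mathcal K_\theta$.

At each time, flags equal to $1$ keep that value with probabilities $\beta^2$ and $\beta$, respectively, independently of everything else. Flags equal to $0$ stay at $0$. At a marked time, two more steps follow. If the first flag is $1$, the damage bit is overwritten by the second flag. Then both flags are reset to $1$. Whenever the damage bit is $1$, the failure probability is increased by $1/2$.

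**Theorem 4.** *For every $\delta>0$ there are $B$ and $\theta$ such that the unifilar channel $\mathcal K^*_\theta$ has $\underline{\mathsf C}=\overline{\mathsf C}=\log B+3/4$ and, for all sufficiently large $N$,*

$$(\log N)^{-1-\delta}\le\Gamma_N\le O\!\left(\frac{\log\log N}{\log N}\right).$$

The proof is in Appendix E. This channel is not indecomposable, because the damage bit stays fixed while no time is marked.

### D. The switching channel

In [1], a small $Q$-graph was found numerically to beat Markov test distributions of orders one and two. The next example proves a separation at every order. Let $v,a\in\{-1,1\}$, let the next state be $s^+=a$, and let the failure probability be

$$\tfrac14-\eta\,av+\tfrac12\mathbf 1\{a\ne s\},\qquad 0<\eta<\tfrac14 .$$

Only tables with $s^+=a$ are kept in the output alphabet. The channel has two states and $\tau=1$, and its alphabets do not depend on $\eta$.

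**Theorem 5.** *For every $k\ge1$ there is an $\eta$ such that every Markov test distribution of order $k$ has*

$$\mathsf D(R)\ge\mathsf C+\frac1{14000\,k},$$

*whereas some test distribution on at most $59\sqrt k$ nodes has $\mathsf D(R)=\mathsf C$.*

The proof is in Appendix F. By (4), the order $1/k$ is exact.

## VI. Conclusions

Graph-based dual bounds apply to all FSCs, are limits of finite DPs, and approach the upper capacity. For given alphabets and mixing time the gap is $O(1/\log N)$, and the exponent cannot be increased.

Two questions are not settled here. The first is whether Theorem 3 holds with a constant multiple of $1/\log N$. The second is whether a single *indecomposable* channel can converge as slowly as the channel of Theorem 4. In Theorem 3 the parameter $\theta$ depends on $N$.

## Appendix A: The Finite DP — Proof of Theorem 1

Fix the input and the initial state, and let $0\le i<n$. The law of $Y_n$ given $Y^{n-1}$ is a mixture, over $S_i$, of its laws given $(Y^{n-1},S_i)$. The latter depend only on $(Y_{i+1}^{n-1},S_i)$. By convexity, every positive kernel $T$ therefore satisfies

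$$\mathbb E\,D\big(P_{Y_n|Y^{n-1}}\big\|T(\cdot|Y^{n-1})\big)\le\mathbb E\,D\big(P_{Y_n|Y_{i+1}^{n-1},S_i}\big\|T(\cdot|Y^{n-1})\big).\tag{8}$$

Since $Q_{n-1}$ is a function of $(Q_i,Y_{i+1}^{n-1})$, it follows that

$$g_n(x^n,s,q)\le\mathbb E\,g_{n-i}(x_{i+1}^n,S_i,Q_i).\tag{9}$$

Suppose that $(\rho,h)$ satisfies (2). For a fixed input, $Z_t=(S_{t-d},Q_{t-d},x_{t-d+1}^{t-1})$, $t\ge d$, is a trajectory of the DP. By (9) and (2),

$$g_t(x^t,s,q)\le\rho+\mathbb Eh(Z_t)-\mathbb Eh(Z_{t+1}).$$

Summing over $d\le t\le n$ gives $\overline\Delta_n\le n\rho+O(1)$. Hence $\limsup_n\overline\Delta_n/n\le\rho_d(R)$.

Next take $h(z)=-\sum_{j=1}^{d-1}\frac jd\,g_j(x^j,s,q)$. By (9) with $i=1$, the left side of (2) is at most

$$g_d-\sum_{j=1}^{d-1}\frac jd\,g_{j+1}+\sum_{j=1}^{d-1}\frac jd\,g_j=\frac1d\sum_{j=1}^dg_j=\frac{\Delta_d}{d}.$$

Thus $\limsup_n\overline\Delta_n/n\le\rho_d(R)\le\overline\Delta_d/d$ for every $d$. Taking the lower limit in $d$ shows that $\mathsf D(R)$ exists, and the theorem follows. ∎

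## Appendix B: Convergence — Proof of Theorem 2

### A. The test distribution

For each $s$, let $T^{(s)}$ be the capacity-achieving output law of the finite channel $x^d\mapsto P_{x^d,s}$. The optimality conditions for capacity [2, Th. 4.5.1] give $D(P_{x^d,s}\|T^{(s)})\le d\,\overline{\mathsf C}_d$ for all $x^d$. Let $T$ be the equal-weight mixture of these $|\mathcal S|$ laws and the uniform law on $\mathcal Y^d$. Then $T>0$ and

$$D(P_{x^d,s}\|T)\le d\,\overline{\mathsf C}_d+\log(|\mathcal S|+1).\tag{10}$$

Let $T_j$ be the conditional law, under $T$, of the $j$th symbol given the first $j-1$ symbols. Define

$$R_d(y|y_1^{d-1})=\frac1d\sum_{j=1}^dT_j(y|y_{d-j+1}^{d-1}).$$

Let $e_j(x^j,s)=\mathbb E\,D(P_{Y_j|Y^{j-1}}\|T_j(\cdot|Y^{j-1}))$, computed with input $x^j$ and initial state $s$. For $0\le i\le d-j$, put $G_{j,i}=\mathbb E\,e_j(x_{i+1}^{i+j},S_i)$. Convexity of divergence in its second argument, followed by (8), gives

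$$g_d\le\frac1d\sum_{j=1}^dG_{j,d-j}.$$

Choose $h(z)=-\frac1d\sum_{j=1}^d\sum_{i=0}^{d-j-1}G_{j,i}$, which depends only on $(s,x^{d-1})$. Then $\mathbb Eh(Z^+)$ is the same expression with $i$ running from $1$ to $d-j$. Therefore

$$g_d+\mathbb Eh(Z^+)-h(z)\le\frac1d\sum_{j=1}^dG_{j,0}=\frac1dD(P_{x^d,s}\|T).$$

Together with (10) and Theorem 1, this proves (3).

### B. The rate

Drive two copies of the channel, started from $s$ and $s'$, with the same input, extended arbitrarily beyond time $d$. Conditionally on the input, couple each successive stretch of $\tau$ steps so that the states agree at its end with probability at least $1/2$. Once they agree, run the copies identically.

Let $G\ge1$ be the number of stretches needed. Then $\mathbb EG\le2$. Hence $H(G)\le2$, since the geometric law maximizes entropy for a given mean. The first output $Y^d$ is determined by the second output $\tilde Y^d$, by $G$, and by $Y^{\min(d,\tau G)}$. Thus

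$$I(X^d;Y^d)\le I(X^d;\tilde Y^d)+2+2\tau\log|\mathcal Y|.$$

By (1), $d\,\overline{\mathsf C}_d\le d\,\mathsf C+\log|\mathcal S|+2+2\tau\log|\mathcal Y|$. Substituting in (3) gives the first part of (4).

For the second part, take $d=1+\lfloor\log N/\log|\mathcal Y|\rfloor$. Then $R_d$ has $|\mathcal Y|^{d-1}\le N$ nodes, and $d\ge\log N/\log|\mathcal Y|$. ∎

## Appendix C: Channels with Failures — Proof of Lemma 1

The input and the tables determine the failures, and each failure contributes one fair bit. Hence

$$H(Y^n|X^n=x^n)=nH(\Omega)+c(v^n,a^n).\tag{11}$$

Also $H(Y^n)\le H(V^n)+nH(\Omega)+n$. With fair data, the $U'_t$ are i.i.d. uniform given $(V,A,\Omega)$. This proves the independence claim and gives equality in the last bound.

The best input therefore uses fair data and chooses $a^n$ to minimize $c$ for each $v^n$. Equation (5) follows from the identity $\max_{P_V}\{H(V)-\mathbb Ef(V)\}=\log\sum_v2^{-f(v)}$.

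For (6), write $\mathbb E\Delta_n=\mathbb E[-\log R_q(Y^n)]-H(Y^n|X^n)$. Given $Q_{im}$, the test distribution assigns a probability law to the next $m$ outputs. Their contribution to the first term is thus at least

$$H(Y_{im+1}^{im+m}|Q_{im})=H(V_{im+1}^{im+m}|Q_{im})+mH(\Omega)+m.$$

Sum over $i$ and use (11). ∎

## Appendix D: Missing-Word Channel — Proof of Theorem 3

### A. The expected number of failures

Number the blocks whose two delimiting marks lie in $[n]$. Let $\ell_i$ be the length of block $i$ and $\Phi_i$ the vector of its hidden word. Define

$$\Psi=\sum_i\Big(2^{-\ell_i}\mathbf 1\{\text{block }i\text{ is a match}\}-\theta r^{\ell_i}\Big)+\sum_i\|\Phi_i-\Phi_{i+1}\|_2^2 .$$

At each marked time, each test is installed with probability $1/(2(4B+6))$. A test that must read $j$ symbols is completed with probability $2^{-j}$.

Apart from the installation probability, the first two rows of the table of tests therefore contribute the first sum in $\Psi$ to the expected total score. The last two rows contribute $2\sum_i\|\Phi_i\|_2^2-2\sum_i\langle\Phi_i,\Phi_{i+1}\rangle$, which is the second sum up to $O(1)$. A test already in progress at time zero contributes $O(1)$. Hence

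$$c(v^n,a^n)=\frac n4+\gamma\Psi+O(1),\qquad\gamma=\frac1{8(4B+6)}.\tag{12}$$

From now on, let $\mathsf C_0=\log B+3/4$.

### B. An upper bound on capacity

A *run* is a maximal sequence of consecutive blocks that have the same hidden word and include no match. Consider a run of $k$ blocks of length $\ell$. The next block, if there is one, is of one of two kinds.

- It has a different hidden word. By (7), the corresponding term in the second sum of $\Psi$ is at least $16^{-\ell}$.
- It is a match with the same hidden word. Its term in the first sum is $2^{-\ell}-\theta r^\ell\ge16^{-\ell}$.

Different runs are assigned different terms in this way. All negative terms of $\Psi$ belong to blocks in runs.

Call a run *long* if $k\ge(2B)^\ell/\theta$. Every other run has $k\theta r^\ell\le16^{-\ell}$. Therefore

$$-\Psi\le1+\sum_{\text{runs}}\big(k\theta r^\ell-16^{-\ell}\big)\le1+\sum_{\text{long runs}}kr^\ell.\tag{13}$$

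A *configuration* is a family of disjoint intervals in $[n]$, each labeled by a triple $(\ell,k,w)$. We require that $w\in[B]^\ell$, that $k\ge(2B)^\ell/\theta$, and that the interval have length $k\ell$. A sequence $v^n$ *obeys* the configuration if, in each interval, none of its $k$ consecutive pieces of length $\ell$ equals $w$.

For every $a^n$, the long runs form a configuration that $v^n$ obeys. A uniform $V^n$ obeys a given configuration with probability $\prod(1-B^{-\ell})^k$, the product being over its intervals. Moreover,

$$(1-B^{-\ell})^k\,2^{kr^\ell}\le e^{-k/(2B^\ell)}.$$

Bound the maximum over $a^n$ by a sum over configurations. Then (5), (12) and (13) give

$$n\overline{\mathsf C}_n\le n\mathsf C_0+\log\Bigg(\sum_{\text{configurations}}\ \prod_{\text{intervals}}e^{-k/(2B^\ell)}\Bigg)+O(1).\tag{14}$$

The total weight of the labels with a given $\ell$ is

$$p_\ell=B^\ell\sum_{k\ge(2B)^\ell/\theta}e^{-k/(2B^\ell)}\le4B^{2\ell}e^{-2^{\ell-1}/\theta}\le4B^{2\ell}e^{-2^{\ell-2}}e^{-1/(2\theta)}.\tag{15}$$

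At most one interval starts at each time, so the sum in (14) is at most $(1+\sum_\ell p_\ell)^n$. Thus, for a constant $c_B$ depending only on $B$,

$$\mathsf C\le\mathsf C_0+c_B\,e^{-1/(2\theta)}.\tag{16}$$

### C. A memory bound

**Lemma 2.** *Let $W$ be uniform on $[M]$, where $M\ge2$. Given $W$, let $\xi_1,\xi_2,\dots$ be i.i.d. uniform on $[M]\setminus\{W\}$. Let $Q_i=\phi_i(Q_{i-1},\xi_i)$ take values in a set of size $N$. The initial value and the maps may be random, but are jointly independent of $(W,\xi_1,\xi_2,\dots)$. Then, for integers $J\ge1$ and $0\le i\le JM$,*

$$I(\xi_{i+1};Q_i)\le\frac{18J\sqrt{\ln N}}{M^{3/2}}.$$

*Proof.* We compare with the experiment in which the samples are i.i.d. uniform on all of $[M]$.

*One batch.* Let $Q$ be a function, with at most $N$ values, of $j\le M$ uniform samples. Let $I_w$ indicate that $w$ is absent from them. Its mean is $p=(1-1/M)^j\ge1/4$, and

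$$\mathrm{TV}(P_{Q|I_w=1},P_Q)=\frac1{2p}\,\mathbb E\big|\mathbb E[I_w|Q]-p\big|.$$

Let $\sigma_w(q)$ be the sign of $\mathbb E[I_w|Q=q]-p$, and put $\Sigma_q=\sum_w\sigma_w(q)(I_w-p)$. Then

$$\sum_w\mathbb E\big|\mathbb E[I_w|Q]-p\big|=\mathbb E\,\Sigma_Q\le\mathbb E\max_q\Sigma_q .$$

Each $\Sigma_q$ has mean zero and changes by at most $2$ when one sample is changed. The exponential form of the bounded-differences inequality [16] gives $\mathbb Ee^{t\Sigma_q}\le e^{Mt^2/2}$. Hence

$$\mathbb E\max_q\Sigma_q\le\inf_{t>0}\Big(\frac{\ln N}{t}+\frac{Mt}{2}\Big)=\sqrt{2M\ln N}.$$

It follows that

$$\frac1M\sum_w\mathrm{TV}(P_{Q|I_w=1},P_Q)\le3\sqrt{\frac{\ln N}M}.\tag{17}$$

*Several batches.* Let $P_w$ be the law of $Q_i$ given $W=w$, and let $P_0$ be its law under uniform samples. First condition on $Q_0$ and the maps. Divide the $i$ samples into at most $J$ batches of size at most $M$. Replace the $w$-avoiding batches by uniform ones, one at a time, from first to last.

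At each replacement, the node entering the batch has a law that does not depend on $w$. The later batches act through the same kernel in the two experiments being compared, so they cannot increase total variation. Thus (17) bounds the average effect of each replacement. By the triangle inequality, and by convexity to remove the conditioning,

$$\alpha:=\frac1M\sum_w\mathrm{TV}(P_w,P_0)\le3J\sqrt{\frac{\ln N}M}.$$

*Prediction.* Let $\pi(\cdot|q)$ be the posterior of $W$ given $Q_i=q$, taken to be uniform if $q$ has probability zero. Then

$$\mathbb E\sum_w\pi(w|Q_i)^2=\frac1M\sum_w\mathbb E_{P_w}\pi(w|Q_i)\le\frac1M\sum_w\mathbb E_{P_0}\pi(w|Q_i)+\alpha=\frac1M+\alpha .$$

The sample $\xi_{i+1}$ is uniform. Given $Q_i=q$, it equals $w$ with probability $(1-\pi(w|q))/(M-1)$. Bounding relative entropy by the $\chi^2$-divergence yields

$$I(\xi_{i+1};Q_i)\le\frac{M\log e}{(M-1)^2}\Big(\mathbb E\sum_w\pi(w|Q_i)^2-\frac1M\Big)\le\frac{4\alpha\log e}{M}.$$

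The claim follows because $12\log e<18$. ∎

### D. A lower bound for every small graph

Choose $\epsilon\in(0,1/8)$ with $(1+2\epsilon)/(1-8\epsilon)<1+\delta$, and then choose $B$ with $B^\epsilon\ge32$. Given a large $N$, let $m$ be the least integer for which $M=B^m$ satisfies $M^{1-8\epsilon}\ge\ln N$. Put $J=\lceil M^{2\epsilon}\rceil$.

Use the following input with fair data. Mark every $m$th time, and group the blocks into epochs of $JM$ blocks. In each epoch, draw a fresh uniform word $W\in[B]^m$ and use it as the hidden word of every block. Draw the visible words independently and uniformly from $[B]^m\setminus\{W\}$.

There are no matches. The hidden word changes at most once per epoch, and each change adds at most $2\cdot4^{-m}\le1$ to $\Psi$. By (12),

$$\limsup_{n\to\infty}\frac{\mathbb Ec}{n}\le\frac14-\frac{\gamma\theta r^m}{m}+\frac1{JM}.$$

Let $R$ have at most $N$ nodes. Within an epoch, the nodes at the ends of blocks satisfy the assumptions of Lemma 2. Indeed, the maps $\phi_i$ are determined by the pairs $(\Omega_t,U'_t)$. By Lemma 1, these pairs and the node entering the epoch are jointly independent of the words of that epoch.

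Each entropy in (6) is therefore at least $\log M-18J\sqrt{\ln N}/M^{3/2}$. Consequently,

$$\mathsf D(R)\ge\mathsf C_0+\frac{\gamma\theta r^m}m-\frac1{JM}-\frac{18J\sqrt{\ln N}}{M^{3/2}}\ge\mathsf C_0+\frac{\gamma\theta r^m}m-37M^{-1-2\epsilon}.\tag{18}$$

Now take $\theta=m^{-2}$. Since $B^\epsilon\ge32$, we have $M^{-1-2\epsilon}\le32^{-m}r^m$. Both this quantity and the excess $c_Be^{-m^2/2}$ in (16) are $o(r^m/m^3)$. Thus, for large $N$,

$$\Gamma_N\ge\frac{\gamma r^m}{2m^3}\ge M^{-1-2\epsilon}.$$

Minimality of $m$ gives $M\le B(\ln N)^{1/(1-8\epsilon)}$. By the choice of $\epsilon$, we have $M^{-1-2\epsilon}\ge(\log N)^{-1-\delta}$ for large $N$. ∎

## Appendix E: A Single Channel — Proof of Theorem 4

Keep $\epsilon$ and $B$ from Appendix D. For a fixed input, let $\zeta_t$ be the probability that the damage bit is $1$ at time $t$. Equation (12) becomes

$$c=\frac n4+\gamma\Psi+\frac12\sum_{t=1}^n\zeta_t+O(1).\tag{19}$$

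The value $\zeta_t$ changes only at marked times. At the end of a block of length $\ell$, with $x=\beta^\ell$, the update is

$$\zeta^+=\zeta+x^2(x-\zeta).\tag{20}$$

### A. Damage decays slowly

By (20), $\zeta^+\ge x^3$ and $\zeta^+\ge\zeta-\frac4{27}\zeta^3$. Since $(1-u)^{-2}\le1+3u$ on $[0,4/27]$, the second inequality gives $(\zeta^+)^{-2}\le\zeta^{-2}+1$ whenever $\zeta>0$.

Hence, $t$ steps after a block of length $\ell$ ends, and whatever the later inputs,

$$\zeta\ge(\beta^{-6\ell}+t)^{-1/2}\ge\frac{\beta^{3\ell}}{\sqrt{1+t}}.$$

The $g$ times following that block therefore add at least $\beta^{3\ell}\sqrt g/3$ to (19).

### B. The capacity

For each interval of a configuration, let $g\ge0$ be the number of times between it and the next interval. For the last interval, count the remaining times in $[n]$. These gaps are disjoint. Thus (14) holds with each factor multiplied by $2^{-\beta^{3\ell}\sqrt g/3}$. Comparison with an integral gives

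$$\sum_{g\ge0}2^{-\beta^{3\ell}\sqrt g/3}\le1+\frac{18\,\beta^{-6\ell}}{(\ln2)^2}\le40\,\beta^{-6\ell}.$$

By (15), we can fix $\theta>0$ so small that $\sum_\ell40\,\beta^{-6\ell}p_\ell\le1/2$.

A nonempty configuration is determined by its first starting time and its list of labels and gaps. The modified sum in (14) is therefore at most $1+n\sum_{j\ge1}2^{-j}=n+1$. We obtain

$$n\overline{\mathsf C}_n\le n\mathsf C_0+\log(n+1)+O(1).\tag{21}$$

Conversely, mark every $m$th time and keep the hidden letter constant. Use i.i.d. uniform visible symbols and fair data. Then $\Psi\le n2^{-m}$, and (20) gives $\zeta_t\to\beta^m$ from every initial state. By Lemma 1, $\underline{\mathsf C}\ge\mathsf C_0-2^{-m}-\beta^m$. Letting $m\to\infty$ proves that $\underline{\mathsf C}=\overline{\mathsf C}=\mathsf C_0$.

### C. The gap

The upper bound follows from (3) and (21), with $d=1+\lfloor\log N/\log|\mathcal Y|\rfloor$.

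For the lower bound, use the input of Appendix D-D. Again $\zeta_t\to\beta^m$, so (18) holds with an additional loss of $\beta^m/2\le2^{-m}r^m$. Since $\theta$ is now fixed, all the losses are $o(r^m/m)$. Hence, for all large $N$,

$$\Gamma_N\ge\frac{\gamma\theta r^m}{2m}\ge M^{-1-2\epsilon}\ge(\log N)^{-1-\delta}.\qquad∎$$

## Appendix F: Switching Channel — Proof of Theorem 5

Put $L=\lceil28\sqrt k\rceil\le29\sqrt k$ and $\eta=1/(4L)$.

### A. The capacity and a tight graph

Let $q_t$ be a walk on $\{-L,\dots,L\}$ from any starting point. It moves by $v_t$, unless that step would leave the set, in which case it stays in place. Let $b_t$ count the blocked steps up to time $t$.

Up to $O(1)$, the maximum over $a^n$ of $\eta\sum_ta_tv_t-\frac12\sum_t\mathbf 1\{a_t\ne a_{t-1}\}$ equals $\max(G_n^+,G_n^-)$, where

$$G_t^\pm=\max\big(G_{t-1}^\pm\pm\eta v_t,\ G_{t-1}^\mp\mp\eta v_t-\tfrac12\big),\qquad G_0^\pm=\pm\eta q_0.$$

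Since $1/2=2\eta L$, induction gives $G_t^\pm=\eta(b_t\pm q_t)$. Thus $\min_{a^n}c=n/4-\eta b_n+O(1)$.

Let $\mathbf A$ be the adjacency matrix of the path on $\{-L,\dots,L\}$, with a loop of weight $2^\eta$ at each end. Let $\Lambda$ be its Perron eigenvalue and $\psi$ a positive eigenvector. By (5),

$$\mathsf C=\tfrac34+\log\Lambda.$$

Use the walk as a $Q$-graph. It has $2L+1\le59\sqrt k$ nodes. For a step $v$ from $q$ to $q^+$, set

$$R(v,\omega,u|q)=\frac{P_\Omega(\omega)}2\cdot\frac{2^{\eta\mathbf 1\{q^+=q\}}\,\psi(q^+)}{\Lambda\,\psi(q)}.$$

By (11), $\Delta_n=n\log\Lambda-\eta b_n+n-c+O(1)\le n\mathsf C+O(1)$. Hence $\mathsf D(R)=\mathsf C$.

To estimate $\Lambda$, take $\chi(q)=1+4\eta^2q^2$. At interior nodes, $\mathbf A\chi=2\chi+8\eta^2$. At the two ends the same expression is an upper bound, because

$$(2^\eta-1)\chi(L)\le\tfrac54\eta\le\chi(L+1)-\chi(L).$$

Therefore $\mathbf A\chi\le(2+8\eta^2)\chi$, so $\Lambda\le2+8\eta^2$ and

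$$\mathsf C\le\tfrac74+6\eta^2.\tag{22}$$

### B. Markov test distributions

Choose a uniform sign $A$ and set $A_t=A$ for all $t$. Given $A$, let the $V_t$ be i.i.d. with mean $\mu A$, where $\mu=8\eta<1$. Use fair data. Then $\mathbb Ec=n(1/4-\eta\mu)+O(1)$.

We use the inequalities

$$\frac{x^2}2\le(\ln2)\Big(1-H_2\Big(\frac{1+x}2\Big)\Big)\le x^2,\qquad|x|\le1.$$

With $\hat A=\mathbb E[A|V^k]$, they give

$$\mathbb E\hat A^2\le2(\ln2)\,I(A;V^k)\le2k(\ln2)\,I(A;V_1)\le2k\mu^2.$$

Since $\mathbb E[V_{k+1}|V^k]=\mu\hat A$, they also give $H(V_{k+1}|V^k)\ge1-3k\mu^4$.

For the Markov graph of order $k$ and $t>k$, the independence in Lemma 1 gives $H(V_t|Q_{t-1})=H(V_{k+1}|V^k)$. Apply (6) with $m=1$ and subtract (22):

$$\mathsf D(R)-\mathsf C\ge\eta\mu-3k\mu^4-6\eta^2=\eta^2\Big(2-\frac{768k}{L^2}\Big)\ge\eta^2\ge\frac1{14000\,k}.\qquad∎$$

## References

[1] B. Huleihel, O. Sabag, H. H. Permuter, N. Kashyap, and S. Shamai (Shitz), "Computable upper bounds on the capacity of finite-state channels," *IEEE Trans. Inf. Theory*, vol. 67, no. 9, pp. 5674–5692, 2021; arXiv:1911.02113.

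[2] R. G. Gallager, *Information Theory and Reliable Communication*. Wiley, 1968.

[3] F. Topsøe, "An information theoretical identity and a problem involving capacity," *Studia Sci. Math. Hungar.*, vol. 2, pp. 291–292, 1967.

[4] P. O. Vontobel and D. M. Arnold, "An upper bound on the capacity of channels with memory and constraint input," in *Proc. IEEE Inf. Theory Workshop*, 2001.

[5] A. Thangaraj, "Dual capacity upper bounds for noisy runlength constrained channels," *IEEE Trans. Inf. Theory*, vol. 63, no. 11, pp. 7052–7065, 2017.

[6] Ö. Soysal, "A new upper bound on the binary deletion channel capacity," arXiv:2609.13351.

[7] A. Mohanan, "Small-erasure expansions of dual bounds for the $(1,\infty)$-constrained BEC," arXiv:2612.50966.

[8] B. Huleihel, O. Sabag, Z. Aharoni, and H. H. Permuter, "The duality upper bound for finite-state channels with feedback," arXiv:2401.05102.

[9] B. Huleihel, O. Sabag, H. H. Permuter, and V. Kostina, "Capacity of finite-state channels with delayed feedback," arXiv:2303.18008.

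[10] X. Huang, A. Kavčić, and X. Ma, "Upper bounds on the capacities of noncontrollable finite-state channels with/without feedback," arXiv:0904.1150.

[11] J. Chen and P. H. Siegel, "Markov processes asymptotically achieve the capacity of finite-state intersymbol interference channels," *IEEE Trans. Inf. Theory*, vol. 54, no. 3, 2008.

[12] D. Elkouss and D. Pérez-García, "Memory effects can make the transmission capability of a communication channel uncomputable," *Nature Communications*, vol. 9, 2018; arXiv:1601.06101.

[13] A. Paz, *Introduction to Probabilistic Automata*. Academic Press, 1971.

[14] O. Shamir, "Fundamental limits of online and distributed algorithms for statistical learning and estimation," in *Advances in Neural Information Processing Systems*, 2014.

[15] M. Stoeckl, "Streaming algorithms for the missing item finding problem," arXiv:2211.05170.

[16] C. McDiarmid, "On the method of bounded differences," in *Surveys in Combinatorics*, Cambridge Univ. Press, 1989, pp. 148–188.
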